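\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Limits on the recombination loss in the collapse of a trapped Bose condensate with negative scattering length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove bounds on the loss and the remnant in the collapse of a trapped attractive condensate, with explicit dependence on the dimensionless 3-body recombination constant $\xi$. They hold for the full three-dimensional non-linear Schr\"odinger equation with feeding and recombination, and require no symmetry. The kinetic energy never exceeds ${\rm const}\,(1+\Delta N/\xi)$, where $\Delta N$ is the number of burned atoms. Every fed condensate loses at least ${\rm const}\,\xi^{2/3}$ atoms in a time independent of $\xi$. The remnant, measured by the number of atoms plus $\xi$ times their kinetic and trap energy, stays above ${\rm const}\,\xi^{1/2}$ forever. The last exponent is optimal: we construct states, with kinetic energy bounded uniformly in $\xi$, for which one collapse leaves only a remnant of this order. Partial burning with any prescribed fraction also occurs. Thus the burned fraction has no universal value and is not bounded away from unity.
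\end{abstract}
\maketitle

Experiments with $^7$Li, $^{85}$Rb and $^{39}$K \cite{Gerton,Donley,Eigen} have made the collapse of a condensate with negative scattering length accessible to direct study. The principal observable is the number of atoms that disappear. The standard description goes back to Kagan, Muryshev and Shlyapnikov \cite{KMS}, who added 3-body recombination and feeding from the above-condensate cloud to the equation for the condensate wavefunction. They concluded from estimates and numerical solutions that a collapse stops at a dimensionless density $\sim1/\xi$, where $\xi\ll1$ is the recombination constant. They found that about one half of the atoms is burned, almost regardless of $\xi$, and that a remnant always survives.

Later work changed this picture. In the weak collapse of Zakharov and Kuznetsov \cite{ZK}, the density $1/\xi$ is reached only in a region of size $\xi^{1/2}$. This region has kinetic energy $\sim\xi^{-1/2}$ and contains $\sim\xi^{1/2}$ atoms. Accordingly, simulations at small $\xi$ show many small implosions \cite{Saito}, and recent simulations of a single collapse approach the law $\Delta N\propto\xi^{1/2}$ \cite{Morris}. Larger losses have been attributed to quasiclassical strong collapse \cite{ZK} and to a persistent hot spot \cite{KSZ}. In simulations of a related viscous model they arise from a growing number of collapses \cite{Ruffenach}.

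These laws rest on an assumed form of the collapse or on numerical calculations. The rigorous theory gives global existence at fixed $\xi$ and, without feeding, decay at long times \cite{AS,ACS}. To our knowledge, it has not determined how small the loss or the remnant of a collapse can be as $\xi\to0$.

Here we obtain such bounds for arbitrary initial states and show that the one for the remnant cannot be improved. The survival of the condensate asserted in \cite{KMS} thereby becomes a theorem with a sharp exponent. The surviving fraction, however, can tend to zero with $\xi$.

We start from the equation of \cite{KMS},
\begin{equation}
i\psi_t=H\psi-|\psi|^2\psi-i\xi|\psi|^4\psi+i\gamma\psi,\qquad H=-\Delta+r^2 .
\label{GP}
\end{equation}
Length is measured in oscillator lengths $l_0$, time in units of $2/\omega$, and the number of atoms in units of $l_0/8\pi|a_s|$, where $a_s$ is the scattering length. The feeding rate $\gamma\ge0$ is fixed, and $0<\xi\le1$. With $n=|\psi|^2$ we put
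\[
N_0=\int n,\quad K=\int|\nabla\psi|^2,\quad W=\int r^2n,\quad P=\int n^2,\quad E=K+W-\frac P2 .
\]
The number of burned atoms is
\begin{equation}
\Delta N(t)=2\xi S(t),\qquad S(t)=\int_0^t\!dt'\!\int n^3,
\end{equation}
so that $\dot N_0=2\gamma N_0-2\xi\dot S$. The initial state is any nonzero function with finite $K+W$. Positive constants $C$ and $c$ are always independent of $\xi$. We prove four statements.

(i) For $0\le t\le T$,
\begin{equation}
K+W+P\le C\left(1+\Delta N(t)/\xi\right),
\label{res1}
\end{equation}
where $C$ depends only on $\gamma$, $T$ and an upper bound for the initial $K+W$. In particular, at small $\xi$ any collapse that reaches $K\sim\xi^{-1/2}$ burns at least $c\,\xi^{1/2}$ atoms, whatever its shape.

(ii) Let $\gamma>0$, or let $\gamma=0$ and $E(0)<0$. There are $T$ and $c$, depending only on $\gamma$ and the initial state, such that
\begin{equation}
\Delta N(T)\ge c\,\xi^{2/3}.
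\label{res2}
\end{equation}
A cloud of bounded density would lose only $O(\xi)$ atoms in this time.

(iii) Let $\gamma>0$ and ${\cal N}=N_0+\xi(K+W)$. With $c$ depending only on $\gamma$,
\begin{equation}
{\cal N}(t)\ge\tfrac12\min\{{\cal N}(0),\,c\,\xi^{1/2}\}\qquad\mbox{for all }t\ge0 .
\label{res3}
\end{equation}
Thus $N_0$ never vanishes. It can fall far below $\xi^{1/2}$ only if the energy per surviving atom greatly exceeds $1/\xi$, the interaction energy at the arrest density.

(iv) Let $N>0$, $0<f\le1$ and $\nu>0$. For every sufficiently small $\xi$ there is a smooth spherically symmetric initial state, with $|N_0(0)-N|<\nu$ and $K+W\le C$, such that $|\Delta N(t_*)-fN|<\nu$ at some time $t_*<\nu$. For $f=1$, moreover,
\begin{equation}
N_0(t_*)\le{\cal N}(t_*)\le C\xi^{1/2}.
\label{res4}
\end{equation}

We need the standard Strichartz inequalities for the oscillator \cite{KT,Carles}. On a time interval of length at most one, let $\|\psi\|_Y$ be the sum of the $L^\infty_tL^2_x$ and $L^2_tL^6_x$ norms. If $\psi_t=-iH\psi+F_1+F_2$, then
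\begin{equation}
\|\psi\|_Y\le C\left(\|\psi(t_0)\|_2+\|F_1\|_{L^1_tL^2_x}+\|F_2\|_{L^{10/7}_{t,x}}\right).
\label{Str}
\end{equation}
The same holds with $D=(\nabla,{\bf r})$ applied to each function. Interpolation and the Sobolev inequality give $\|\psi\|_{L^{10/3}_{t,x}}\le C\|\psi\|_Y$ and $\|\psi\|_{L^{10}_{t,x}}\le C\|\nabla\psi\|_Y$. By the usual local theory \cite{Cazenave,AS}, Eq.~(\ref{GP}) is solvable in both time directions, and the solution persists, together with its smoothness, while $\int dt\int n^5$ is finite. The balance equations below are derived for smooth solutions and extend by approximation.

We begin with (i). Let ${\bf j}={\rm Im}\,\bar\psi\nabla\psi$. Eq.~(\ref{GP}) gives $n_t+2\,{\rm div}\,{\bf j}=2\gamma n-2\xi n^3$ and
\begin{equation}
\dot E=2\gamma E-\gamma P-2\xi\!\int\! n^2\left(|\nabla\psi|^2+r^2n\right)-\frac{8\xi}9\!\int\!|\nabla n^{3/2}|^2+2\xi\!\int\! n^4 .
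\label{Edot}
\end{equation}
Following Antonelli and Sparber \cite{AS}, introduce $E_1=E+(\xi/24)\int n^3$. Since $|\nabla n^2\cdot{\bf j}|\le4n^2|\nabla\psi|^2$,
\[
\frac d{dt}\int n^3\le24\int n^2|\nabla\psi|^2-6\xi\int n^5+6\gamma\int n^3 .
\]
Together with $2\xi n^4\le\xi^2n^5/8+8n^3$, this yields
\[
\dot E_1\le2\gamma E_1+(8+\gamma)\int n^3-\frac{\xi^2}8\int n^5 .
\]
Hence, at any time $t\le T$,
\begin{equation}
K+W+\frac{\xi^2}8\int_0^t\!dt'\!\int n^5\le\frac P2+C(1+S).
\label{AS}
\end{equation}
Estimating $P$ by interpolation at fixed time, as in \cite{AS,ACS}, costs a term $N_0/\xi$, however few atoms have been lost. We show instead that $P$ itself is controlled by $S$.

Write $\psi_t=-iH\psi+F$, where $F=in\psi-\xi n^2\psi+\gamma\psi$. For fixed $t$ define
\[
w(t')=e^{-(1+i)\lambda H}\psi(t'),\qquad\lambda=t-t'\ge0,
\]
so that $w(t)=\psi(t)$. The kernel of $e^{-zH}$ is
\[
(2\pi\sinh2z)^{-3/2}\exp\left[-\tfrac14|{\bf r}-{\bf r}'|^2\coth z-\tfrac14|{\bf r}+{\bf r}'|^2\tanh z\right].
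\]
For $z=(1+i)\lambda$ we have ${\rm Re}\tanh z\ge0$, $|\sinh2z|\ge\sinh2\lambda$, and
\[
{\rm Re}\coth z=\frac{\sinh2\lambda}{\cosh2\lambda-\cos2\lambda}\ge\frac1{\sinh2\lambda}.
\]
The kernel is therefore dominated by a Gaussian with integral $2^{3/2}$, and $\int_0^t\|w\|_6^6\,dt'\le CS$.

Next we differentiate $w$ and express $\psi(t')$ through $\psi(t)$ by the Duhamel formula:
\[
\frac{dw}{dt'}=He^{-\lambda H}\left[\psi(t)-\int_{t'}^te^{-i(t-t'')H}F(t'')\,dt''\right]+e^{-(1+i)\lambda H}F(t').
\]
The spectral theorem gives $\int_0^\infty\|He^{-\lambda H}\psi(t)\|_2^2\,d\lambda=(K+W)/2$ and $\|He^{-\lambda H}\|\le1/(e\lambda)$. By Hardy's inequality, the average of $\|F\|_2$ over $[t-\lambda,t]$, as a function of $\lambda$, has $L^2$ norm at most $2\|F\|_{L^2_{t,x}}$. Consequently,
\[
\|dw/dt'\|_{L^2_{t,x}}\le(K+W)^{1/2}+2\|F\|_{L^2_{t,x}}\le C(1+S+P)^{1/2},
\]
where the last step uses (\ref{AS}). Now integrate the inequality $d\|w\|_4^4/dt'\le4\|w\|_6^3\|dw/dt'\|_2$. Since $\|w(0)\|_4\le C$, we obtain
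\[
P\le C+CS^{1/2}(1+S+P)^{1/2}.
\]
Thus $P\le C(1+S)$, and (\ref{AS}) gives (\ref{res1}). Because $\Delta N(t)\le e^{2\gamma t}N_0(0)$, these bounds also show that the solution exists for all $t\ge0$.

Statement (ii) expresses the fact that a fed condensate must be heated in order to survive, and that heating costs atoms. The heating is the last term of (\ref{Edot}); its origin was explained in \cite{KMS}. The H\"older, Sobolev and Young inequalities give
\[
\int n^4\le P^{1/2}\|n^{3/2}\|_4^2\le CP^{1/2}\|n^{3/2}\|_2^{1/2}\|\nabla n^{3/2}\|_2^{3/2}\le\frac49\int|\nabla n^{3/2}|^2+CP^2\int n^3 .
\]
The sum of the last two terms in (\ref{Edot}) is thus at most $h=C\xi P^2\int n^3$. By (\ref{res1}),
\begin{equation}
\int_0^Th\,dt\le C\xi\,[1+S(T)]^2S(T).
\label{heat}
\end{equation}

To bound the heating from below we use the virial relations \cite{Glassey}. With $J=\int{\bf r}\cdot{\bf j}$ they read
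\begin{align*}
\dot W&=2\gamma W+4J-2\xi\int r^2n^3,\\
\dot J&=2\gamma J+2K-2W-\tfrac32P-2\xi\int n^2\,{\bf r}\cdot{\bf j}.
\end{align*}
In the pseudoconformal combination \cite{Cazenave} $V=(T-t)^2E+(T-t)J+W/4$, the recombination term of indefinite sign becomes part of $-2\xi\int n^2|(T-t)\nabla\psi+i{\bf r}\psi/2|^2\le0$. Therefore
\[
\dot V\le2\gamma V-(T-t)(4W+P/2)+(T-t)^2h .
\]
Since $V(T)\ge0$,
\begin{equation}
\int_0^T\!e^{-2\gamma t}(T-t)\left(4W+\frac P2\right)dt\le T^2E(0)+TJ(0)+\frac{W(0)}4+T^2\!\int_0^T\!h\,dt .
\label{vir}
\end{equation}

For $\gamma=0$ and $E(0)<0$, a large $T$ gives $\int_0^Th\,dt\ge|E(0)|/2$. For $\gamma>0$ we may suppose that $N_0(t)\ge e^{2\gamma t}N_0(0)/2$ on $[0,T]$, since otherwise $\Delta N(T)\ge N_0(0)/2$. Splitting space at a radius $\ell$ gives $N_0\le C\ell^{3/2}P^{1/2}+W/\ell^2$ (cf.\ \cite{ACS}). Optimizing in $\ell$, we find $4W+P/2\ge cN_0^{7/5}$. The left side of (\ref{vir}) is then at least
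\[
cN_0(0)^{7/5}\int_0^T(T-t)e^{4\gamma t/5}dt,
\]
which grows exponentially with $T$. Hence $\int_0^Th\,dt\ge1$ for a large $T$ independent of $\xi$. In both cases (\ref{heat}) yields $S(T)\ge c\,\xi^{-1/3}$, which is (\ref{res2}).

We turn to (iii). On an interval $[t_0,t_0+1]$ put $Z=\|\psi\|_Y+\xi^{1/2}\|D\psi\|_Y$. Then
\[
\|\psi\|_{L^{10}_{t,x}}\le C\xi^{-1/2}Z,\qquad
\|\psi\|^2_{L^5_{t,x}}\le\|\psi\|_{L^{10/3}_{t,x}}\|\psi\|_{L^{10}_{t,x}}\le C\xi^{-1/2}Z^2 .
\]
We treat both non-linear terms as $F_2$ in (\ref{Str}), placing one factor $\psi$ or $D\psi$ in $L^{10/3}_{t,x}$. This gives
\[
Z\le C{\cal N}(t_0)^{1/2}+C\left(\xi^{-1/2}Z^2+\xi^{-1}Z^4\right)Z .
\]
If ${\cal N}(t_0)\le c\,\xi^{1/2}$ with small $c$, continuity in the length of the interval implies $Z\le C{\cal N}(t_0)^{1/2}$. The linear evolution multiplies the norm ${\cal N}^{1/2}=\|(1+\xi H)^{1/2}\psi\|_2$ exactly by $e^{\gamma(t-t_0)}$. Applying the same estimate to the non-linear part of the Duhamel formula, we get
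\begin{equation}
{\cal N}(t)^{1/2}\ge\left(e^{\gamma(t-t_0)}-Cc\right){\cal N}(t_0)^{1/2},\qquad0\le t-t_0\le1 .
\label{step}
\end{equation}

Choose $c$ so that $e^\gamma-Cc>1$ and $1-Cc>2^{-1/2}$, and let $m=\min\{{\cal N}(0),c\,\xi^{1/2}\}$. Suppose that ${\cal N}(t)<m$, and let $t_0$ be the last earlier time with ${\cal N}=m$. Eq.~(\ref{step}) gives ${\cal N}(t_0+1)>m$, so $t<t_0+1$. It then gives ${\cal N}(t)\ge m/2$, proving (\ref{res3}).

It remains to prove (iv). We use a thin spherical shell that falls to the center under its own attraction. Without recombination, such solutions were proposed in \cite{DZR,FGW} and constructed in \cite{HPR,MRS}. The expansion to arbitrary order and the localized energy estimate below follow the method of Merle, Rapha\"el and Szeftel \cite{MRS}. The new task is to follow the shell while recombination acts at leading order and removes almost all of its atoms.

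A shell of radius $R$, width $1/\eta$, radial wavenumber $v=-\beta\eta$ and phase $\theta$ is written as
\begin{equation}
\Phi=\eta\,e^{i\Theta}\chi(by)\,U(y),\qquad y=\eta(r-R),\qquad\Theta=\theta-\beta y .
\end{equation}
The cutoff $\chi(z)$ equals $1$ for $|z|\le1/4$ and $0$ for $|z|\ge1/2$, and both $\chi$ and $\sqrt{1-\chi^2}$ are smooth. The small parameters are
\[
b=\frac1{\eta R},\qquad d=\xi\eta^2,\qquad q=\frac R\eta=R^2b .
\]
We will have $R\le1$, $d=O(b)$ and $\beta\sim1$. Introduce the time $s$ by $ds=\eta^2dt$. Given two functions $a$ and $g$ of these parameters, define
\[
M_1=\frac{\dot\theta-v\dot R+v^2}{\eta^2}-1,\quad M_2=\frac{\dot R-2v}\eta,\quad M_3=\frac{\eta_s}\eta-a,\quad M_4=\frac{v_s}\eta-g .
\]
Let ${\cal R}$ be the left side minus the right side of (\ref{GP}), evaluated on $\Phi$. Apart from cutoff terms, which will be exponentially small in $1/b$, it equals $\eta^3e^{i\Theta}\chi$ times
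\begin{align}
&iU_s+U''-U+|U|^2U+i(a+M_3)(U+yU')-(g+M_4)yU-M_1U-iM_2U'\nonumber\\
&\qquad+\frac{2b}{1+by}(U'-i\beta U)+id|U|^4U-q^2(1+by)^2U-i\gamma qbU .
\label{prof}
\end{align}

Let $Q=\sqrt2/\cosh y$. We take $U-Q$, $a$ and $g$ to be polynomials of degree $k$ in $(b,d,q)$ without constant terms, with coefficients polynomial in $\beta$. For $M=0$,
\[
\beta_s=-g-\beta a,\quad(\ln b)_s=2\beta b-a,\quad(\ln d)_s=2a,\quad(\ln q)_s=-2\beta b-a,
\]
so differentiation in $s$ raises the degree. Cancelling the terms of degree $j$ in (\ref{prof}) therefore prescribes
\[
L_+{\rm Re}\,U_j+g_j\,yQ\qquad\mbox{and}\qquad L_-{\rm Im}\,U_j-a_j(Q+yQ')
\]
in terms of lower degrees. Here $L_+=-\partial_y^2+1-3Q^2$ and $L_-=-\partial_y^2+1-Q^2$, whose kernels are spanned by $Q'$ and $Q$, respectively. Since $\int yQQ'=-2$ and $\int(Q+yQ')Q=2$, the solvability conditions determine $g_j$ and $a_j$. By induction, $U_j$ and its derivatives decay as $e^{-\mu|y|}$ for every $\mu<1$. Using $\int Q^2=4$, $\int Q'^2=4/3$ and $\int Q^6=128/15$, we find
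\begin{equation}
a=4\beta b-\frac{64}{15}d+O(b^2),\qquad g=-\frac43b+O(b^2).
\label{ag}
\end{equation}
For small $M$ the residual is
\begin{equation}
i{\cal R}=\eta^3e^{i\Theta}\left\{\chi\left[-iM_1Q+M_2Q'-M_3(Q+yQ')-iM_4yQ\right]+O\!\left(b|M|+C_kb^{k+1}\right)\right\}.
\label{resid}
\end{equation}
The remainder is supported in $|by|\le1/2$, and both it and its derivative decay as $e^{-|y|/2}$. The first-degree terms do not depend on $k$. Hence, once $b$ is small enough for the given $k$, only the constants denoted by $C_k$ depend on $k$.

We first solve the parameter equations with $M=0$. Put $d\sigma=b\,ds$ and $u=64d/(15\beta b)$, and let $N_s=16\pi\eta R^2$, so that $\|\Phi\|_2^2=N_s[1+O(b)]$. Up to terms $O(b)$, Eq.~(\ref{ag}) gives
\begin{gather}
\beta_\sigma=\frac43-(4-u)\beta^2,\qquad(\ln u)_\sigma=\beta(14-4u)-\frac4{3\beta},\label{ode1}\\
(\ln b)_\sigma=\beta(u-2),\qquad(\ln q)_\sigma=-\beta(6-u),\qquad(\ln N_s)_\sigma=-\beta u,\label{ode2}
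\end{gather}
while $(\ln R)_\sigma=-2\beta$. At $\sigma=0$ we take $\beta=1$, $N_s=fN$ and $b=b_0$, where $b_0$ is small and independent of $\xi$. Then $R=fNb_0/16\pi\le1/2$ and $u=O(\xi)$.

The region $1/2\le\beta\le2$, $0<u\le3.6$ is invariant while $b$ is small, because the field (\ref{ode1}) points strictly inward at $\beta=1/2$, $\beta=2$ and $u=3.6$. In this region $(\ln u)_\sigma\ge0.1$ whenever $u\le2.1$. Thus $u$ reaches $2.1$ at some $\sigma_1$ and stays above it afterwards. Since $(\ln u)_\sigma$ is bounded, $\sigma_1\to\infty$ as $\xi\to0$.

For $\sigma<\sigma_1$ we have $(\ln b)_\sigma\le-0.9+2u$ and $\int_0^{\sigma_1}u\,d\sigma\le21$. This keeps $b\le Cb_0$ and makes $b(\sigma_1)$ tend to zero with $\xi$. For $\sigma>\sigma_1$ we have $(\ln b)_\sigma\ge1/25$. We stop at the value $\sigma_2>\sigma_1$ at which $b$ returns to $b_0$. For every $\sigma\in[0,\sigma_2]$,
\begin{equation}
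b(\sigma')\le Cb(\sigma)\,e^{-|\sigma-\sigma'|/25}\qquad\mbox{if $\sigma'$ lies between $\sigma_1$ and $\sigma$}.
\label{valley}
\end{equation}
Also $dt=q\,d\sigma$, $(\ln q)_\sigma\le-1$ and $q\le b$. If $t_1$ is the time corresponding to $\sigma_1$, it follows that $|t-t_1|\le b(\sigma)$ throughout. Quantities on this reference trajectory will carry a bar, and $X$ will denote $(\beta,\ln u,\ln b)$. For given $\xi$, $X$ determines $R$, $\eta$ and $v$.

Eq.~(\ref{valley}) shows that the approximation is best near $\sigma_1$. We therefore prescribe the exact solution at $t_1$ and integrate in both directions of time. We set $\psi(t_1)=\Phi+\psi_b(t_1)$, where $\Phi$ has the reference parameters. The function $\psi_b(t_1)$ is fixed, smooth, spherically symmetric and compactly supported in $r>3$, and contains $(1-f)N$ atoms.

Let $\psi_b$ evolve by (\ref{GP}). Its weighted Sobolev norms remain bounded for a time independent of $\xi$, which covers our interval if $b_0$ is small. All its time derivatives at $t_1$ vanish for $r<3$. Hence $\psi_b$ and $\nabla\psi_b$ are smaller than any power of $|t-t_1|$ on the support of $\Phi$. This use of a background that is flat near the singularity is due to Bourgain and Wang \cite{BW}.

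Write $\psi=\Phi+\psi_b+\varepsilon$ and $\langle f_1,f_2\rangle={\rm Re}\int f_1\bar f_2\,d^3r$. We fix the four parameters of $\Phi$ at each time by
\begin{equation}
\langle\varepsilon,e^{i\Theta}\chi\,\zeta\rangle=0,\qquad\zeta=i(Q+yQ'),\quad yQ,\quad Q,\quad iQ'.
\label{orth}
\end{equation}
The one-dimensional pairings of these functions with the four directions in (\ref{resid}) form a diagonal matrix with entries $\pm2$. The implicit function theorem therefore supplies the parameters as long as $\delta$ is small, where
\[
\delta^2=\|\varepsilon\|_\eta^2\equiv\eta^{-1}\int\left(|\nabla\varepsilon|^2+r^2|\varepsilon|^2+\eta^2|\varepsilon|^2\right).
\]
In this norm $\|\Phi\|_\eta\le C/b$. From now on $s$ and $\sigma$ are defined by these parameters, with $\sigma=\sigma_1$ at $t_1$. We work on the largest subinterval of $[0,\sigma_2]$ around $\sigma_1$ on which
\begin{equation}
\delta\le\bar b^{\,2},\qquad|X-\bar X|\le\bar b .
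\label{boot}
\end{equation}
There $b$ and $q$ are comparable with $\bar b$ and $\bar q$, and $|t-t_1|\le Cb$.

The equation for the error is
\begin{equation}
\varepsilon_t=-i(H-A)\varepsilon+i{\cal R}+G_1+G_2,\qquad A\varepsilon=2|\Phi|^2\varepsilon+\Phi^2\bar\varepsilon .
\label{eps}
\end{equation}
Here $G_2$ contains the terms of degrees $2$ to $5$ in $\varepsilon$. The term $G_1$ contains the remaining linear terms and the cross terms of $\Phi$ and $\psi_b$. The coefficients of those linear terms are $O(\xi\eta^4+\eta)=O(\eta^2b)$, with gradients at most $C\eta$ times this bound. Hence
\begin{equation}
\|G_1\|_\eta\le\eta^2(Cb\delta+C_kb^k).
\label{G1}
\end{equation}

Now differentiate (\ref{orth}) in time. The residual contributes $\eta^2R^2$ times an invertible matrix acting on $M$, up to an error $\eta^2R^2C_kb^{k+1}$. The cross terms in $G_1$ are bounded by the same error. The terms containing $\varepsilon$ are at most $C\eta R\,\delta(1+|M|)$. For $G_2$ this uses the radial inequality $r^2|\varepsilon|^2\le C\|\varepsilon\|_2\|\nabla\varepsilon\|_2$, which gives $|\varepsilon|\le C\eta b\delta$ on the shell. Consequently,
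\begin{equation}
|M|\le Cb\delta+C_kb^{k+1}.
\label{mod}
\end{equation}

To control $\delta$, take a smooth function $0\le\varphi\le1$ of $r/R$, equal to $1$ for $R/2\le r\le3R/2$ and supported in $R/4\le r\le2R$. Define
\begin{gather*}
\Pi=-i\left(\varphi\,\partial_r+\frac{\varphi_r}2+\frac\varphi r\right),\qquad\Omega=\eta^2+v^2-2v\Pi,\\
{\cal L}=H-A+\Omega,\qquad I=\eta^{-1}\langle{\cal L}\varepsilon,\varepsilon\rangle .
\end{gather*}
Explicitly,
\[
\eta I=\int\left\{|\varepsilon_r-iv\varphi\varepsilon|^2+\left[\eta^2+v^2(1-\varphi^2)+r^2\right]|\varepsilon|^2\right\}-\langle A\varepsilon,\varepsilon\rangle .
\]
Splitting $\varepsilon$ with the cutoffs $\chi$ and $\sqrt{1-\chi^2}$ changes $I$ by $O(b^2\delta^2)$. On the outer piece $A$ is exponentially small, so this piece is positive definite. For the inner piece we pass to the function $r\chi e^{-i\Theta}\varepsilon$ of $y$. Up to $O(b\delta^2)$, the form becomes that of $L_+$ on its real part and $L_-$ on its imaginary part.

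By Weinstein's result \cite{Weinstein}, $L_+$ is coercive in $H^1$ on functions orthogonal to $Q$ and $yQ$, and $L_-$ is coercive on functions orthogonal to $Q+yQ'$. Eq.~(\ref{orth}) provides these conditions with relative error $O(b)$. Therefore
\begin{equation}
c\,\delta^2\le I\le C\delta^2 .
\label{coer}
\end{equation}

Since $-i(H-A)=-i{\cal L}+i\Omega$, Eq.~(\ref{eps}) gives
\begin{equation}
\frac{d(\eta I)}{dt}=\langle\dot\Omega\varepsilon,\varepsilon\rangle-4v\langle H\varepsilon,i\Pi\varepsilon\rangle-\left[\langle\dot A\varepsilon,\varepsilon\rangle+2\langle A\varepsilon,i\Omega\varepsilon\rangle\right]+2\langle{\cal L}\varepsilon,i{\cal R}+G_1+G_2\rangle .
\label{Idot}
\end{equation}
The first term is $O(\eta^3b\delta^2)$, because $\eta$, $v$ and $R$ vary at the relative rate $O(\eta^2b)$. The second has the same bound, since
\[
\langle H\varepsilon,i\Pi\varepsilon\rangle=\int\varphi_r|\varepsilon_r|^2-\int\left[\tfrac14\Delta(\varphi_r+2\varphi/r)+r\varphi\right]|\varepsilon|^2=O(\eta\delta^2/R).
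\]

For the square bracket in (\ref{Idot}), note that on the shell $i\Omega=\Lambda-2v/r$, where $\Lambda=i(\eta^2+v^2)-2v\partial_r$. The density $2|\Phi|^2|\varepsilon|^2+{\rm Re}\,\Phi^2\bar\varepsilon^2$ is unchanged by a common phase rotation of $\Phi$ and $\varepsilon$. A common infinitesimal radial shift changes it by an $r$ derivative. We can therefore move $\Lambda$ from $\varepsilon$ to $\Phi$, with an error $O(\eta^2\|\varepsilon\|_2^2|v|/R)$. What remains involves only
\[
\dot\Phi-\Lambda\Phi=O\!\left(\eta^3(b+|M|)\right).
\]
Thus the bracket is also $O(\eta^3b\delta^2)$.

In the term with ${\cal R}$ we let ${\cal L}$ act on (\ref{resid}). After the factor $e^{i\Theta}$ is removed, it acts as $\eta^2L_\pm$, with relative corrections $O(b)$. We have
\[
L_-Q=L_+Q'=0,\qquad L_+(Q+yQ')=-2Q,\qquad L_-(yQ)=-2Q',
\]
so the leading contributions vanish by (\ref{orth}). The rest is at most $\eta^3\delta(C|M|+C_kb^k)$. By (\ref{G1}) and (\ref{mod}), the terms with ${\cal R}$ and $G_1$ are together at most $\eta^3(Cb\delta^2+C_kb^k\delta)$.

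The term with $G_2$ is estimated after integration over an interval of $s$ of length at most one. On this interval $\eta$ and $b$ change by factors $1+O(b)$. We rescale length, time and amplitude with a fixed value of $\eta$. Let $Z$ be the $Y$ norm of $(\varepsilon,D\varepsilon)$ in these units, and let $\delta_*$ be the maximum of $\delta$. The coefficients of $G_2$ and their gradients are now bounded, so
\[
|G_2|+|DG_2|\le C\left(|\varepsilon|+|\varepsilon|^4\right)\left(|\varepsilon|+|D\varepsilon|\right).
\]
Using the space-time norms $L^{5/2}$, $L^{10}$ and $L^{10/3}$, we bound the $L^{10/7}_{t,x}$ norm of this expression by $C(Z^2+Z^5)$. The other terms of (\ref{eps}) are treated as $F_1$ in (\ref{Str}), which gives
\[
Z\le C\delta_*+C_kb^k+C(Z^2+Z^5).
\]
By continuity, $Z\le C\delta_*+C_kb^k$. This guarantees that $\psi$ can be continued, also backward in time. It also shows that $G_2$ changes $I$ by at most $CZ^3$.

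Collecting these estimates, we see that on each such interval $I$ changes by at most $Cb\delta_*^2+C_kb^{2k-1}$. We apply the discrete Gronwall inequality to the running maximum of $I$, starting from $I(\sigma_1)=0$. With (\ref{coer}) it gives
\begin{equation}
\delta^2(\sigma)\le C_k\left|\int_{\sigma_1}^\sigma e^{C_0|\sigma-\sigma'|}\,\bar b(\sigma')^{2k-2}d\sigma'\right|,
\label{gron}
\end{equation}
where $C_0$ is independent of $k$. The vector $X$ obeys the same equations in $\sigma$ as $\bar X$, with an additional force $O(|M|/b)$. The right sides of these equations have a Lipschitz constant independent of $k$ and $\xi$ in the region (\ref{boot}), and we take $C_0$ larger than this constant.

Now choose $k>1+25(C_0+1)$. Eqs.~(\ref{valley}) and (\ref{gron}) yield $\delta\le C_k\bar b^{\,k-1}$. By (\ref{mod}), the force $|M|/b$ obeys the same bound. A second use of the Gronwall inequality and (\ref{valley}) gives $|X-\bar X|\le C_k\bar b^{\,k-1}$. For small $b_0$ both inequalities (\ref{boot}) are strictly improved. They therefore hold on all of $[0,\sigma_2]$.

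We take the moment $\sigma=0$ as the initial time. There $R$, $\eta$ and $\beta$ lie between positive constants independent of $\xi$. Hence $K+W\le C$, and $N_0=N+O(b_0)$. Let $t_*=O(b_0)$ be the time corresponding to $\sigma_2$. At this time $b\sim b_0$ and $\beta u\sim1$, so that $\xi\eta^2\sim b_0$. Since $\|\Phi+\varepsilon\|_\eta\le C/b_0$,
\[
\|\Phi+\varepsilon\|_2^2+\xi\|D(\Phi+\varepsilon)\|_2^2\le Cb_0^{-2}\left(\eta^{-1}+\xi\eta\right)\le Cb_0^{-5/2}\xi^{1/2}.
\]
For $f=1$ the background is absent, and this is (\ref{res4}). In general the background retains $(1-f)N+O(b_0)$ atoms, and the feeding adds only $O(b_0)$. Choosing first $b_0$ and then $\xi$ small completes the proof of (iv).

The construction also shows where the atoms are burned. The loss rate $\beta uN_s$ in (\ref{ode2}) decreases exponentially on both sides of $\sigma_1$. At $\sigma_1$ we have $\eta R^2\sim1$ and $\xi\eta^3R\sim u\sim1$. The radius, density and duration of the burning are therefore
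\begin{equation}
R\sim\xi^{1/5},\qquad n\sim\xi^{-4/5},\qquad\Delta t\sim\xi^{3/5}.
\end{equation}
Most of the atoms disappear at a density far below $1/\xi$, during a time much longer than the interval $\sim\xi$ assumed in \cite{KMS}. Only the last $\sim\xi^{1/2}$ atoms reach the density $1/\xi$.

We close with a remark on the scope of these results. Statements (i)--(iii) assume nothing about the shape of the cloud or the number of collapses. We have not shown that the exponent $2/3$ in (ii) is optimal: the weak-collapse exponent $1/2$ follows from (i) only when the kinetic energy reaches $\xi^{-1/2}$. The sharp bound (iii) concerns ${\cal N}$, and the same bound for $N_0$ alone remains open. The states in (iv) depend on $\xi$ and are specially prepared, and a thin shell is expected to break up under non-spherical perturbations. They are thus compatible with the weak collapse seen in experiments. They show that neither a burned fraction of one half nor a loss proportional to $\xi^{1/2}$ is a general property of Eq.~(\ref{GP}), and that $\xi^{1/2}$ is the exact order of the smallest remnant ${\cal N}$ it permits.

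\end{document}
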